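\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{mytheorem}{Theorem}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem*{hypothesis}{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\sL}{\mathscr L}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[A trace argument for the Iwasawa Main Conjecture]{A trace argument for the Iwasawa Main Conjecture for ordinary semistable elliptic curves over global function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tan, Trihan and Tsoi proved, under a hypothesis on $\mu$-invariants, the Iwasawa Main Conjecture for an ordinary semistable elliptic curve over a $\Z_p^d$-extension $L$ of a global function field $K$ of characteristic $p$. We give a short proof of their theorem, with the same hypothesis. We apply the known case of the constant $\Z_p$-extension over every finite extension of $K$ in $L$, and recover both sides of the conjecture from the resulting traces. The argument needs no induction on $d$ and no separate treatment of isotrivial curves. It also yields their `$\chi$-formula', for every $d$.
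\end{abstract}

\maketitle

\section{Introduction}\label{s:int}

The main conjecture for an elliptic curve identifies two principal ideals of an Iwasawa algebra, one defined by Selmer groups and the other by $L$-values. Over a function field of characteristic $p$, the most accessible tower is the constant $\Z_p$-extension, because its Galois group is generated by Frobenius. For that tower, and for semistable abelian varieties, the conjecture is a theorem of Lai, Longhi, Tan and Trihan \cite{LLTT16}.

Tan \cite{Tan26} formulated the conjecture for ordinary elliptic curves over ramified $\Z_p^d$-extensions, and determined how its two sides change with the top and bottom fields of the tower. Tan, Trihan and Tsoi \cite{TTT26} then proved it for semistable curves under a hypothesis on $\mu$-invariants. Their proof goes through a `$\chi$-formula' for $d=2$. This is obtained from an equivariant version of the crystalline computation of \cite{LLTT16}, a control theorem with local calculations at the ramified places, and a comparison of interpolation factors. They conclude by a study of the zeros of power series in two variables, an induction on $d$, and a separate argument for isotrivial curves.

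We show that all these steps can be replaced by one elementary statement about Iwasawa algebras, Theorem~\ref{t:norm}. The idea is that, on a finite layer above the constant tower, any Galois element which moves the constants generates the group of the constant $\Z_p$-extension of some other base field. The theorem of \cite{LLTT16} over that field computes the trace of the element, and these traces determine the ideals we want to compare.

Our arithmetic inputs are stated in \S\S\ref{su:const}--\ref{su:res}. Each is also an input of \cite{TTT26}, and no result proved in \cite{TTT26} is used.

\subsection{The main conjecture}\label{su:imc}
Let $K$ be a global function field of characteristic $p$, where $p=2$ is allowed. Throughout, $A/K$ is an ordinary elliptic curve with everywhere semistable reduction, and $L/K$ is a $\Z_p^d$-extension with $d\geq0$. We assume that the set $S$ of places ramified in $L/K$ is finite, and that $A$ has good ordinary or multiplicative reduction at each of them. These assumptions persist when $K$ is replaced by a finite extension inside $L$. We write $L_0$ for the constant $\Z_p$-extension of $K$.

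For a profinite group $G$, write $\Lambda_G:=\Z_p[[G]]$. Let $\Gamma:=\Gal(L/K)$. The Pontryagin dual $X_L$ of $\Sel_{p^\infty}(A/L)$ is a finitely generated $\Lambda_\Gamma$-module. Its characteristic ideal $\CH_{\Lambda_\Gamma}(X_L)$ is taken to be zero when $X_L$ is not torsion. Let $\sL_{A/L}=\sL_{A/L/K}$ be Tan's $p$-adic $L$-function, which interpolates the values $L_{A/K}(\omega,1)$ at characters $\omega$ of $\Gamma$ of finite order \cite[\S1.2 and \S1.3.1]{Tan26}. The main conjecture states that
\begin{equation}\label{e:imc}
(\sL_{A/L})=\CH_{\Lambda_\Gamma}(X_L).
\end{equation}
For $f\in\Lambda_\Gamma$, let $\mu(f)$ be the exponent of the largest power of $p$ dividing $f$, with $\mu(0)=\infty$. The $\mu$-invariant of a principal ideal is that of a generator.

\subsection{Properties (I): The constant tower and $\mu$-invariants}\label{su:const}
The module $X_{L_0}$ is torsion \cite{OT09, LLTT16}, and
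\begin{equation}\label{e:const}
(\sL_{A/L_0})=\CH_{\Lambda_{\Gal(L_0/K)}}(X_{L_0}).
\end{equation}
This is \cite[Theorem~1.1]{LLTT16}, in the normalization of \cite[\S1.3.5 (III)]{Tan26}. For general $L$, \cite[Proposition~1.4.2]{Tan26} states that
\begin{equation}\label{e:mu}
\sL_{A/L}\in\Lambda_\Gamma\qquad\text{and}\qquad
\mu(\sL_{A/L})=\mu\bigl(\CH_{\Lambda_\Gamma}(X_L)\bigr).
\end{equation}

\subsection{Properties (II): Specialization formulae}\label{su:sp}
Let $L'/K$ be a $\Z_p^e$-extension contained in $L$, with group $\Gamma'$, and let $p^L_{L'}:\Lambda_\Gamma\to\Lambda_{\Gamma'}$ be the projection. \emph{Suppose that $0\leq e<d$, that $L_0\subset L$, and that no place of $S$ splits completely in $L'$.} Then there are non-zero principal ideals $\varrho$ and $\vartheta$ of $\Lambda_{\Gamma'}$ such that
\begin{equation}\label{e:sp}
\begin{aligned}
\varrho\cdot p^L_{L'}\bigl(\CH_{\Lambda_\Gamma}(X_L)\bigr)&=\vartheta\cdot\CH_{\Lambda_{\Gamma'}}(X_{L'}),\\
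\varrho\cdot \bigl(p^L_{L'}(\sL_{A/L})\bigr)&=\vartheta\cdot(\sL_{A/L'}).
\end{aligned}
\end{equation}
These are the formulae of \cite[\S1.1 and \S1.3.3]{Tan26}; the first extends \cite[Theorem~1]{Tan14}.

Let us check that our assumptions cover the provisos in that reference. The second formula requires $p^L_{L'}(\dag_{A/L})\neq0$. Here $\dag_{A/L}$ is a product of local terms, and the term at $v$ is $1$ unless the decomposition group $\Gamma_v$ is trivial, or $v\in S$ and $\Gamma_v\simeq\Z_p$. Since $L_0\subset L$, the quotient of $\Gamma_v$ by its inertia subgroup is infinite. So neither case occurs, and $\dag_{A/L}=1$.

The ideals $\varrho$ and $\vartheta$ are given explicitly in \cite[\S2.1]{Tan26}. The first is never zero. When $\Gamma'_v$ is non-trivial for all $v\in S$, the second is generated by a finite product of positive integers and elements $1-c\gamma$ with $c\in\Z_p$ and $1\neq\gamma\in\Gamma'$. Hence it too is non-zero.

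\subsection{Properties (III): Restriction formulae}\label{su:res}
Let $\Phi$ be any open subgroup of $\Gamma$, with fixed field $K'$. Then $\Lambda_\Gamma$ is free of rank $[\Gamma:\Phi]$ over $\Lambda_\Phi$. For $f\in\Lambda_\Gamma$, let $f^\Gamma_\Phi\in\Lambda_\Phi$ be the determinant of multiplication by $f$, and use the same notation for principal ideals. By \cite[\S1.3.4]{Tan26},
\begin{equation}\label{e:res}
\CH_{\Lambda_\Phi}(X_L)=\CH_{\Lambda_\Gamma}(X_L)^\Gamma_\Phi,
\qquad
(\sL_{A/L/K'})=(\sL_{A/L/K})^\Gamma_\Phi.
\end{equation}
Tan defines $f^\Gamma_\Phi$ as the product of the twists of $f$ by the characters of $\Gamma/\Phi$. This is the same element: after adjoining the character values, the twists are the $[\Gamma:\Phi]$ automorphisms of the extension of fraction fields, so both definitions give the field norm.

\subsection{The norm criterion}\label{su:norm}
Let $\Gamma\simeq\Z_p^d$, and let $H\subset\Gamma$ be a closed subgroup with $\Gamma/H\simeq\Z_p$. In the application, $H=\Gal(L/L_0)$. For an open subgroup $\Phi\subset\Gamma$ and $f\in\Lambda_\Gamma$, define
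\[
\nu_\Phi(f):=\text{the image of $f^\Gamma_\Phi$ in }\Lambda_{\Phi/(\Phi\cap H)}.
\]
Since $\Phi/(\Phi\cap H)\simeq\Z_p$, this is a power series in one variable. In particular, $\nu_\Gamma(f)$ is the image of $f$ in $\Lambda_{\Gamma/H}$.

\begin{mytheorem}\label{t:norm}
Suppose that $f,g\in\Lambda_\Gamma$ satisfy
\begin{enumerate}
\item[(a)] $(\nu_\Phi(f))=(\nu_\Phi(g))$ for every open subgroup $\Phi\subset\Gamma$;
\item[(b)] $\mu(g)=\mu(f)=\mu(\nu_\Gamma(f))$.
\end{enumerate}
Then $(f)=(g)$.
\end{mytheorem}

The proof is given in \S\ref{su:pfnorm}.

\subsection{The hypothesis on $\mu$-invariants}\label{su:hyp}
We return to the setting of \S\ref{su:imc} and put $\tilde L:=LL_0$. The following condition is called \emph{unramified $\mu$-minimality} in \cite[\S1.6]{TTT26}.

\begin{hypothesis}
One has $\mu(\sL_{A/\tilde L})=\mu\bigl(p^{\tilde L}_{L_0}(\sL_{A/\tilde L})\bigr)$.
\end{hypothesis}

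\begin{mytheorem}[Tan--Trihan--Tsoi]\label{t:imc}
Let $A$ and $L/K$ be as in \S\ref{su:imc}. If the Hypothesis holds, then $(\sL_{A/L})=\CH_{\Lambda_\Gamma}(X_L)$.
\end{mytheorem}

The proof is given in \S\ref{su:pfimc}. Several of its ideas come from earlier work. Tan already combined \eqref{e:const}, \eqref{e:sp} and \eqref{e:res}, in order to compare the valuations of the two sides at characters of finite order and to prove \eqref{e:mu}; see \cite[\S1.4]{Tan26}. The passage to $\tilde L$, and the use of the Hypothesis to apply Weierstrass preparation, are as in \cite{TTT26}. Regarding the product of a power of Frobenius and an automorphism of finite order as the Frobenius of another model is a classical device. It is the function field form of Chebotarev's field-crossing argument, and Deligne and Lusztig use it to compute traces in \cite[\S3]{DL76}. What we add is that this device recovers the ideals themselves from Tan's formulae.

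\subsection*{Organization of the article}
Section~\ref{s:norm} is pure algebra and proves Theorem~\ref{t:norm}. Section~\ref{s:imc} deduces Theorem~\ref{t:imc}. Section~\ref{s:chi}, which is not needed for Theorem~\ref{t:imc}, obtains the $\chi$-formula by the same method.

\section{The norm criterion}\label{s:norm}

Let $\Gamma$ and $H$ be as in \S\ref{su:norm}. Choose $\sigma\in\Gamma$ lifting a topological generator of $\Gamma/H$, and put $R:=\Lambda_H$ and $t:=\sigma-1$. Then
\[
\Gamma=H\times\sigma^{\Z_p},\qquad \Lambda_\Gamma=R[[t]].
\]

\subsection{Traces at finite level}\label{su:trace}
For an open subgroup $U\subset H$ and $f\in\Lambda_\Gamma$, consider the $\Gamma$-module
\[
V_U(f):=\Q_p\otimes_{\Z_p}\bigl(\Lambda_{\Gamma/U}/f\Lambda_{\Gamma/U}\bigr).
\]
Let $\gamma\in\Gamma\smallsetminus H$ and put $\Phi:=U\cdot\gamma^{\Z_p}$. As $\gamma^{\Z_p}\cap H$ is trivial, $\Phi$ is open in $\Gamma$ and $\Phi\cap H=U$. Thus $\nu_\Phi(f)$ lies in $\Lambda_{\Phi/U}=\Z_p[[T]]$, where $T:=\gamma-1$.

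\begin{lemma}\label{l:trace}
The space $V_U(f)$ has finite dimension over $\Q_p$ if and only if $\nu_\Phi(f)\neq0$. In that case the characteristic polynomial of $\gamma-1$ on $V_U(f)$ is the distinguished polynomial of $\nu_\Phi(f)$. In particular, $\Tr(\gamma\mid V_U(f))$ is determined by the ideal $(\nu_\Phi(f))$.
\end{lemma}

\begin{proof}
A set of representatives of $\Gamma/\Phi$ is a basis both of $\Lambda_\Gamma$ over $\Lambda_\Phi$ and of $\Lambda_{\Gamma/U}$ over $\Lambda_{\Phi/U}$. Hence $\nu_\Phi(f)$ is the determinant of multiplication by $f$ on the free $\Z_p[[T]]$-module $\Lambda_{\Gamma/U}$. The cokernel of this map is torsion exactly when the determinant is non-zero. The determinant then generates the characteristic ideal of the cokernel, as one sees from elementary divisors at each prime of height one.

Now apply the structure theorem \cite[\S13.2]{Was97}. A finitely generated $\Z_p[[T]]$-module $M$ is torsion exactly when $\Q_p\otimes M$ has finite dimension, and the characteristic polynomial of $T$ on this space is then the distinguished polynomial of the characteristic ideal of $M$.
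\end{proof}

The space $V_U(f)$ does not depend on $\gamma$, so we may let $\gamma$ vary. If $f$ and $g$ satisfy condition (a) and $V_U(f)$ has finite dimension, then so has $V_U(g)$, and
\begin{equation}\label{e:trace}
\Tr\bigl(h^{-1}\sigma^n\mid V_U(f)\bigr)=\Tr\bigl(h^{-1}\sigma^n\mid V_U(g)\bigr)
\qquad(h\in H,\ n\geq1).
\end{equation}

\subsection{The proof of Theorem \ref{t:norm}}\label{su:pfnorm}
Let $m$ be the common value in (b). If $m=\infty$, then $f=g=0$. Otherwise, dividing $f$ and $g$ by $p^m$ divides both $\nu_\Phi(f)$ and $\nu_\Phi(g)$ by $p^{m[\Gamma:\Phi]}$, so we may assume $m=0$.

Reducing the coefficients of $f\in R[[t]]$ modulo the maximal ideal of $R$ gives $\nu_\Gamma(f)\bmod p$. By (b) this series is non-zero, say of order $\lambda$ in $t$. By (a) with $\Phi=\Gamma$, the reduction of $g$ also has order $\lambda$. Weierstrass preparation over $R$ \cite[VII, \S3, no.~8]{Bou} gives distinguished polynomials $P,Q\in R[t]$ of degree $\lambda$ with $(f)=(P)$ and $(g)=(Q)$, and
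\[
M_f:=\Lambda_\Gamma/(f)=R[t]/(P),\qquad M_g:=\Lambda_\Gamma/(g)=R[t]/(Q).
\]
These $R$-modules are free of rank $\lambda$, and $\sigma$ acts on them with characteristic polynomials $P(X-1)$ and $Q(X-1)$. Since $R$ is a domain of characteristic zero, Newton's identities reduce the equality $P=Q$ to
\begin{equation}\label{e:Rtrace}
\Tr_R(\sigma^n\mid M_f)=\Tr_R(\sigma^n\mid M_g)\qquad(n\geq1).
\end{equation}

Fix $n\geq1$ and an open subgroup $U\subset H$, and put $G:=H/U$. The module $\Lambda_{\Gamma/U}/f\Lambda_{\Gamma/U}=M_f\otimes_R\Z_p[G]$ is free of rank $\lambda$ over $\Z_p[G]$. In particular $V_U(f)$ has finite dimension, so \eqref{e:trace} applies. Write the image of $\Tr_R(\sigma^n\mid M_f)$ in $\Z_p[G]$ as $\sum_{h\in G}a_hh$. Multiplication by an element of $\Z_p[G]$ has $\Z_p$-linear trace equal to $|G|$ times its coefficient at the identity. By transitivity of the trace,
\[
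|G|\cdot a_h=\Tr\bigl(h^{-1}\sigma^n\mid V_U(f)\bigr).
\]
The same formula holds for $g$. By \eqref{e:trace}, the two sides of \eqref{e:Rtrace} therefore have the same image in $\Z_p[H/U]$. As $R=\varprojlim_U\Z_p[H/U]$, they are equal. \qed

\begin{remark}\label{r:examples}
Take $H=\tau^{\Z_p}$.
\begin{enumerate}
\item The subgroups $\Phi=U\times\sigma^{p^k\Z_p}$ alone would not suffice. For these, $\nu_\Phi$ is unchanged by the automorphism of $\Gamma$ which fixes $\sigma$ and inverts $\tau$. So they do not distinguish $\sigma-\tau$ from $\sigma-\tau^{-1}$.
\item The last equality in (b) cannot be omitted; compare the example in \cite[\S3.2]{TTT26}. The elements $\tau-1\pm p^2$ have $\mu$-invariant zero and generate different ideals. Their images under $\nu_\Phi$ are the constants $\prod_\zeta(\zeta-1\pm p^2)^{[\Gamma:H\Phi]}$, where $\zeta$ runs over the roots of unity of order dividing $[H:\Phi\cap H]$. These have equal valuations, so (a) holds.
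\end{enumerate}
\end{remark}

\section{The Iwasawa Main Conjecture}\label{s:imc}

\subsection{Change of base field}\label{su:base}
Let $\eta_L$ be a generator of $\CH_{\Lambda_\Gamma}(X_L)$. The next lemma does not use the Hypothesis.

\begin{lemma}\label{l:base}
Suppose that $L_0\subsetneq L$, and put $H:=\Gal(L/L_0)$. For every open subgroup $\Phi\subset\Gamma$,
\[
(\nu_\Phi(\sL_{A/L}))=(\nu_\Phi(\eta_L))\neq(0).
\]
\end{lemma}

\begin{proof}
Let $K'$ be the fixed field of $\Phi$. Its constant $\Z_p$-extension is $L_0':=K'L_0$, with group $\Phi_0:=\Phi/(\Phi\cap H)$. No place of $K'$ splits completely in $L_0'$, so \eqref{e:sp} applies to $L\supset L_0'$ over the base field $K'$. Together with \eqref{e:res}, it gives
\begin{align*}
\varrho\cdot(\nu_\Phi(\eta_L))
 &=\varrho\cdot p^L_{L_0'}\bigl(\CH_{\Lambda_\Phi}(X_L)\bigr)
 =\vartheta\cdot\CH_{\Lambda_{\Phi_0}}(X_{L_0'}),\\
\varrho\cdot(\nu_\Phi(\sL_{A/L}))
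 &=\varrho\cdot\bigl(p^L_{L_0'}(\sL_{A/L/K'})\bigr)
 =\vartheta\cdot(\sL_{A/L_0'/K'}).
\end{align*}
By \S\ref{su:const} applied to $A/K'$, the ideals on the right are equal and non-zero. Since $\Lambda_{\Phi_0}$ is a domain, we may cancel $\varrho$.
\end{proof}

\subsection{The proof of Theorem \ref{t:imc}}\label{su:pfimc}
Suppose first that $L_0\subset L$, so that $L=\tilde L$. If $L=L_0$, the assertion is \eqref{e:const}. Otherwise take $H=\Gal(L/L_0)$, $f=\sL_{A/L}$ and $g=\eta_L$ in Theorem~\ref{t:norm}. Condition (a) is Lemma~\ref{l:base}. In condition (b), the first equality is \eqref{e:mu} and the second is the Hypothesis. Hence \eqref{e:imc} holds.

Suppose now that $L_0\not\subset L$. The group $\Gal(\tilde L/K)$ embeds in $\Gamma\times\Gal(L_0/K)$, so $\tilde L/K$ is a $\Z_p^{d+1}$-extension. Its set of ramified places is again $S$. By the first case, $(\sL_{A/\tilde L})=(\eta_{\tilde L})$. The places of $S$ ramify in $L$, so none splits completely there, and \eqref{e:sp} applies to $\tilde L\supset L$. It gives
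\[
\vartheta\cdot(\sL_{A/L})
=\varrho\cdot\bigl(p^{\tilde L}_L(\sL_{A/\tilde L})\bigr)
=\varrho\cdot\bigl(p^{\tilde L}_L(\eta_{\tilde L})\bigr)
=\vartheta\cdot\CH_{\Lambda_\Gamma}(X_L).
\]
Cancelling the non-zero principal ideal $\vartheta$ proves \eqref{e:imc}. \qed

\medskip
The proof assumes neither that $X_L$ is torsion nor that $A(L)[p^\infty]$ is finite. In particular it includes the isotrivial case. Global torsion points enter only through the factor $\varrho$, which is the same on both sides.

\section{The $\chi$-formula}\label{s:chi}

Suppose that $L_0\subsetneq L$. Put $H:=\Gal(L/L_0)$ and write $\Lambda_\Gamma=R[[t]]$ as in \S\ref{s:norm}, for any choice of $\sigma$. Let $\chi:H\to\bar\Q_p^\times$ be a character of finite order, and let $\cO_\chi:=\Z_p[\chi(H)]$. For $f\in\Lambda_\Gamma$, let ${}^\chi f\in\cO_\chi[[t]]$ be obtained by applying $\chi$ to the coefficients of $f$. For $d=2$ and $A(L)[p^\infty]$ finite, the following is the integral form of the $\chi$-formula in \cite[\S1.5]{TTT26}.

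\begin{mytheorem}\label{t:chi}
One has $({}^\chi\sL_{A/L})=({}^\chi\eta_L)$ in $\cO_\chi[[t]]$, whether or not the Hypothesis holds.
\end{mytheorem}

\begin{proof}
Put $f:=\sL_{A/L}$, $g:=\eta_L$, $U:=\ker\chi$ and $G:=H/U$. By Lemmas~\ref{l:base} and~\ref{l:trace}, the spaces $V_U(f)$ and $V_U(g)$ have finite dimension and satisfy \eqref{e:trace}. The $\chi$-eigenspace of $G$ in $\cO_\chi\otimes_{\Z_p}V_U(f)$ is $W_f:=\bigl(\cO_\chi[[t]]/({}^\chi f)\bigr)[1/p]$, and
\[
\Tr(\sigma^n\mid W_f)=\frac1{|G|}\sum_{h\in G}\chi(h)\Tr\bigl(h^{-1}\sigma^n\mid V_U(f)\bigr),
\]
the trace on the left being taken over $\cO_\chi[1/p]$. Thus $\sigma^n$ has the same trace on $W_f$ and $W_g$ for all $n\geq1$. These traces determine the non-zero eigenvalues of $\sigma$ with their multiplicities, and $\sigma$ is invertible. Hence the non-zero series ${}^\chi f$ and ${}^\chi g$ have the same distinguished polynomial.

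It remains to compare $\mu({}^\chi f)$ and $\mu({}^\chi g)$, where $\mu$ denotes the least $p$-adic valuation of a coefficient. We use induction on the order of $\chi$. For $\Phi=U\times\sigma^{\Z_p}$ one has $\nu_\Phi(f)=\prod_{\psi\in\hat G}{}^\psi f$, and likewise for $g$. By Lemma~\ref{l:base},
\[
\sum_{\psi\in\hat G}\bigl(\mu({}^\psi f)-\mu({}^\psi g)\bigr)=0.
\]
The terms for which $\psi$ has smaller order than $\chi$ vanish by induction. Since $G$ is a cyclic $p$-group, the other characters are conjugate to $\chi$ over $\Q_p$, so their terms all equal $\mu({}^\chi f)-\mu({}^\chi g)$. This difference is therefore zero.
\end{proof}

\end{document}
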